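\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{stmaryrd}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Btae}{\Box_{\text{tae}}}
\newcommand{\rae}[2]{[#1]\Btae #2}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\ensuremath{{#1}_{\text{tae}}}}
\newcommand{\true}{\mathit{true}}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title{A Short Soundness Proof for Physical Hybrid Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model of a cyber-physical system may violate its safety condition at isolated instants without being in any real danger. The logic PdTL of Cordwell and Platzer verifies such models by requiring safety only at almost all times. Their main result is the soundness of its proof calculus. We give a simpler proof of this result, with the semantics and all eleven axioms and rules unchanged. We read the temporal modality as an ordinary box over single pieces of a run, so that the axioms for compound programs reduce to identities between relations. The axioms for final states and for differential equations then come from one fact: a closed set that contains almost all of an interval contains all of it.
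\end{abstract}

\section{Introduction}

\textit{Hybrid systems} describe how a discrete controller and a continuous physical process act on each other. Their mathematics draws finer distinctions than any measurement can. A train that speeds up to $v{=}100$ and brakes at that very moment violates the requirement $v{<}100$, although it spends no time in violation. Cordwell and Platzer \cite{CP} introduced \textit{physical differential temporal dynamic logic} (PdTL) to certify such systems. Its formula $\rae{\alpha}{\phi}$ asks that $\phi$ hold \textit{time almost everywhere} (tae) on every run of $\alpha$, with discrete steps confined to the closure of $\phi$.

The main result of \cite{CP} is a sound proof calculus for this modality. Two things make soundness delicate. One program may hand control to the next in an unsafe state, which complicates composition and induction. Moreover, the axioms for differential equations must express ``for almost all $t$'' with an ordinary universal quantifier, even when an evolution domain cuts the solution short.

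We handle the first difficulty by forgetting the order of a trace and recording only which \emph{pieces} a program can execute. We handle the second by passing to \emph{closed} sets of times, for which ``almost always'' and ``always'' agree. Three short lemmas then give the entire calculus. Besides elementary real analysis, the proof uses only uniqueness of solutions for locally Lipschitz ODEs \cite{Walter}. It assumes no result of \cite{CP} and no soundness theorem for another logic.

\section{Related Work}

The logic, the calculus, its derived rules, and the train example are all due to Cordwell and Platzer. Theirs is the only earlier soundness proof that we know of \cite[Section 6 and Appendix C]{CP}, and ours owes three ingredients to it. Their Lemma~5 splits tae safety across a concatenation of traces. Their Lemma~3 uses continuity to place the last state of a safe trace in the closure of the postcondition. Their Proposition~6 counts roots of polynomials, and its ``locally false'' clause plays the role that closedness plays here. Section~\ref{sec:discussion} explains which parts of their argument we can drop.

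Modalities that inspect all intermediate states of a run go back to process logic \cite{Pratt}. Beckert and Schlager \cite{BS} give a calculus for such a ``throughout'' modality. Platzer's dTL \cite{dTL} extends it to hybrid programs and supplies the trace semantics used below. Jeannin and Platzer \cite{JP} add nested temporal operators, and White et al.\ \cite{White} embed that logic in PVS. Our relational identities are the decomposition laws of the ``throughout'' modality, with pieces in place of states, and our loop argument ends with the usual induction principle of dynamic logic \cite{HKT}.

Truth almost everywhere on an interval is also basic to the duration calculus \cite{DC}. Topological arguments have been used to simplify invariance proofs for ODEs \cite{GS,PP}, where safety is required at all times.

\section{Syntax of PdTL}

This section and the next restate the definitions of \cite{CP}. Terms are polynomials in real variables, and FOL denotes first-order real arithmetic.

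\begin{definition}
\emph{Hybrid programs} $\alpha,\beta$, \emph{state formulas} $\phi,\psi$, and \emph{trace formulas} $\kappa$ are generated by
\begin{align*}
\alpha,\beta &::= x:=e \mid {?P} \mid x'=f(x)\,\&\,R \mid \alpha\cup\beta \mid \alpha;\beta \mid \alpha^*\\
\phi,\psi &::= p(e_1,\dots,e_n) \mid \lnot\phi \mid \phi\land\psi \mid \forall x\,\phi \mid [\alpha]\kappa \mid \langle\alpha\rangle\kappa\\
\kappa &::= \phi \mid \Btae\phi
\end{align*}
Here $e,e_i$ are terms, $p$ is a predicate of real arithmetic, and $P,R$ are FOL formulas. An ODE may be vectorial, and its right-hand side consists of terms. An omitted domain $R$ means $\true$.
\end{definition}

\section{Semantics of PdTL}

\subsection{States and Physical Formulas}

A \emph{state} $\omega$ assigns a real number to each variable, and $\omega_x^d$ is $\omega$ with the value of $x$ changed to $d$. States carry the product topology. We write $\sem{\phi}$ for the set of states satisfying $\phi$. The \emph{physical version} $\cl{\phi}$ of a formula $\phi$ in the variables $x=(x_1,\dots,x_n)$ is
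\[\forall\epsilon{>}0\ \exists z\ \big(\phi(z)\land \|x-z\|^2<\epsilon^2\big),\]
so that $\sem{\cl{\phi}}$ is the topological closure of $\sem{\phi}$.

\subsection{Traces of Hybrid Programs}

A \emph{trace} is a finite sequence $\sigma=(\sigma_0,\dots,\sigma_n)$ of functions on intervals $[0,r_i]$, whose values are states or the abort symbol $\Lambda$. It starts in $\first\sigma=\sigma_0(0)$. It \emph{aborts} if $\sigma_n(r_n)=\Lambda$, and otherwise \emph{terminates} in $\last\sigma=\sigma_n(r_n)$. We write $\hat\omega$ and $\hat\Lambda$ for the functions on $[0,0]$ with values $\omega$ and $\Lambda$.

\begin{definition}\label{def:traces}
The traces of a program from a state $\omega$ are as follows.
\begin{enumerate}
\item $x:=e$ has the trace $(\hat\omega,\hat\nu)$, where $\nu=\omega_x^{\omega(e)}$.
\item $?P$ has the trace $(\hat\omega)$ if $\omega\models P$, and $(\hat\omega,\hat\Lambda)$ otherwise.
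\item $x'=f(x)\,\&\,R$ has the trace $(\hat\omega,\hat\Lambda)$ if $\omega\not\models R$. Otherwise its traces are all $(\gamma)$ such that $\gamma$ is absolutely continuous on some $[0,r]$ with $r\geq0$, starts in $\omega$, satisfies the ODE almost everywhere, keeps the other variables constant, and satisfies $R$ everywhere.
\item $\alpha\cup\beta$ has the traces of $\alpha$ and those of $\beta$.
\item $\alpha;\beta$ has the aborting traces of $\alpha$, and the concatenations of a terminating trace $\xi$ of $\alpha$ with a trace of $\beta$ from $\last\xi$.
\item $\alpha^*$ has the traces of all $\alpha^n$, where $\alpha^0={?\true}$, $\alpha^1=\alpha$, and $\alpha^{n+1}=\alpha^n;\alpha$ for $n\geq1$.
\end{enumerate}
\end{definition}

\subsection{Semantics of State and Trace Formulas}

Predicates, connectives, and quantifiers have their usual meaning over $\mathbb R$. The formula $[\alpha]\kappa$ holds in $\omega$ iff $\kappa$ is true on every trace of $\alpha$ from $\omega$ on which it is defined, and $\langle\alpha\rangle\kappa$ holds iff $\kappa$ is true on some such trace. We call sets of Lebesgue measure zero \emph{null}.

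\begin{definition}\label{def:tae}
As a trace formula, $\phi$ is evaluated in $\last\sigma$, and is undefined if $\sigma$ aborts. The formula $\Btae\phi$ is defined on every trace, and is true on $\sigma$ iff:
\begin{enumerate}
\item $\sigma_i(0)\models\cl{\phi}$ whenever $r_i=0$ and $\sigma_i\neq\hat\Lambda$; and
\item the set $\bigcup_{i=0}^n\big(U_i+i+r_0+\dots+r_{i-1}\big)$ is null, where $U_i$ is the set of times at which the value of $\sigma_i$ is a state falsifying $\phi$.
\end{enumerate}
\end{definition}

A state formula is \emph{valid} if it holds in all states. An axiom is \emph{sound} if its instances are valid, and a rule is sound if it preserves validity.

\section{Discussion}\label{sec:discussion}

Before giving the proof, we explain its two changes of viewpoint.

\paragraph{Why pieces?}
Definition~\ref{def:tae} lays a whole trace out on one time axis. The original proof follows this layout through concatenations, and then argues about traces in each direction of the composition axiom and of the induction axiom. But a finite union of translates is null exactly when each set in it is null. Neither the position nor the order of the entries of a trace matters. Once we discard both, composition and iteration each become an equation between relations that mentions no formula and no measure.

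\paragraph{Why closed sets?}
The ODE axioms replace the postcondition by an explicit formula $Q$. The original proof constructs one-sided and two-sided intervals of failure through a five-case induction on formulas. It then treats the two ODE axioms separately, with a further case distinction on where a failure occurs. Final states receive an interval argument of their own. We observe that $Q$ defines a closed set of times as soon as the initial state is fixed. So does $\cl{\phi}$ along any piece. One two-line lemma therefore replaces all of these interval arguments, and one chain of equivalences gives both ODE axioms.

\section{Proof Calculus and Properties of PdTL}\label{sec:properties}

We first establish the properties from which the calculus will follow.

\begin{definition}\label{def:piece}
A \emph{piece} of a trace is an entry $\gamma\neq\hat\Lambda$. A piece with domain $[0,r]$ is \emph{$\phi$-safe} if either $r=0$ and $\gamma(0)\models\cl{\phi}$, or $r>0$ and $\gamma(k)\models\phi$ for almost all $k\in[0,r]$. Put
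\begin{align*}
\rho(\alpha)&=\{(\first\sigma,\last\sigma) : \sigma\text{ is a terminating trace of }\alpha\},\\
\pi(\alpha)&=\{(\first\sigma,\gamma) : \gamma\text{ is a piece of a trace $\sigma$ of }\alpha\}.
\end{align*}
\end{definition}

The second condition of Definition~\ref{def:tae} says that each $U_i$ is null, which is automatic when $r_i=0$. So $\Btae\phi$ is true on a trace iff all its pieces are $\phi$-safe. Both modalities are thus boxes over relations:
\begin{equation}\label{eq:box}
\begin{aligned}
\omega\models[\alpha]\phi &\iff \nu\models\phi\text{ for all }(\omega,\nu)\in\rho(\alpha),\\
\omega\models\rae{\alpha}{\phi} &\iff \gamma\text{ is $\phi$-safe for all }(\omega,\gamma)\in\pi(\alpha).
\end{aligned}
\end{equation}
We write composition of relations by juxtaposition, from left to right.

\begin{lemma}\label{lem:pieces}
For all hybrid programs, $\rho(\alpha;\beta)=\rho(\alpha)\rho(\beta)$ and
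\begin{align*}
\pi(\alpha\cup\beta)&=\pi(\alpha)\cup\pi(\beta),\\
\pi(\alpha;\beta)&=\pi(\alpha)\cup\rho(\alpha)\pi(\beta),\\
\pi(\alpha^*)&=\pi(?\true)\cup\rho(\alpha^*)\pi(\alpha).
\end{align*}
\end{lemma}

\begin{proof}
Every program has a trace from every state: this holds for atomic programs (an ODE aborts or can run for time $0$), and clauses 4--6 of Definition~\ref{def:traces} preserve it. Hence every trace of $\alpha$ is a prefix of a trace of $\alpha;\beta$, so $\pi(\alpha)\subseteq\pi(\alpha;\beta)$. Given this, the identities for choice and composition restate clauses 4 and 5. Since $\rho(\alpha^0)$ is the identity relation, iterating the composition identity gives $\pi(\alpha^n)=\bigcup_{k<n}\rho(\alpha^k)\pi(\alpha)$ for $n\geq1$. Take the union over $n$ and add $\pi(\alpha^0)$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $r>0$. A closed set $C\subseteq\mathbb R$ that contains almost all of $[0,r]$ contains $[0,r]$.
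\end{lemma}

\begin{proof}
The set $[0,r]\setminus C$ is open in $[0,r]$. If it were nonempty, it would contain an interval of positive length and would not be null.
\end{proof}

\begin{corollary}\label{cor:closure}
Every state on a $\phi$-safe piece $\gamma$ satisfies $\cl{\phi}$.
\end{corollary}

\begin{proof}
For duration $0$ this is the definition. Otherwise apply Lemma~\ref{lem:closed} to $\gamma^{-1}(\sem{\cl{\phi}})$, which is closed by continuity of $\gamma$ and contains $\gamma^{-1}(\sem{\phi})$.
\end{proof}

The last property concerns the construction used to state the ODE axioms \cite[Proposition~6]{CP}. Fix a variable $t$. By quantifier elimination \cite{Tarski}, every FOL formula is equivalent to a \emph{normal form} $F$, built by $\land$ and $\lor$ from atoms $e=0$, $e\geq0$, and $e<0$. The formula $g(F)$ is obtained by replacing each atom $e<0$, where $e=a_nt^n+\dots+a_0$ and the $a_i$ do not contain $t$, with
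\begin{equation}\label{eq:g}
e\leq0\land\big((a_n=0\land\dots\land a_1=0)\to e<0\big).
\end{equation}
Write $T_\omega(F)=\{k\in\mathbb R:\omega_t^k\models F\}$ for the set of times at which $F$ holds.

\begin{lemma}\label{lem:relax}
For every normal form $F$ and state $\omega$, the set $T_\omega(g(F))$ is closed and is the union of $T_\omega(F)$ with a finite set.
\end{lemma}

\begin{proof}
Give all variables except $t$ their values in $\omega$, so that each $e$ becomes a real polynomial in $t$. Then \eqref{eq:g} means $e<0$ if this polynomial is constant, and $e\leq0$ if it is not. Both conditions are closed, as are $e=0$ and $e\geq0$. Thus $g(F)$, which combines them by $\land$ and $\lor$, defines a closed set. In passing from $F$ to $g(F)$, atoms change only from false to true, and only at the finitely many roots of the nonconstant polynomials.
\end{proof}

\subsection{Proof Calculus}

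Fig.~\ref{fig:calculus} shows the calculus of \cite[Fig.~2]{CP}. Here $\phi,\psi$ are arbitrary state formulas and $P,R$ are FOL formulas. In the two ODE axioms, $s$ and $t$ are fresh variables, and $y(t)$ is a global solution of $x'=f(x)$ with $y(0)=x$ that is polynomial in $t$ and the other variables. The formula $Q$ is $g(F)$, for any normal form $F$ of $P(y(t))$.

\begin{figure}[tbhp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\ax{[?]} & $\rae{?P}{\phi}\leftrightarrow\cl{\phi}$\\
\ax{[:=]} & $\rae{x:=e}{\phi}\leftrightarrow\cl{\phi}\land[x:=e]\cl{\phi}$\\
\ax{[\cup]} & $\rae{\alpha\cup\beta}{\phi}\leftrightarrow\rae{\alpha}{\phi}\land\rae{\beta}{\phi}$\\
\ax{[;]} & $\rae{\alpha;\beta}{\phi}\leftrightarrow\rae{\alpha}{\phi}\land[\alpha]\rae{\beta}{\phi}$\\
\ax{\mathrm I} & $\rae{\alpha^*}{\phi}\leftrightarrow\cl{\phi}\land[\alpha^*](\cl{\phi}\to\rae{\alpha}{\phi})$\\
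\ax{[']} & $\rae{x'=f(x)}{P}\leftrightarrow\cl{P}\land\forall t{\geq}0\ Q$\\
\ax{['\&]} & $\rae{x'=f(x)\,\&\,R}{P}\leftrightarrow\cl{P}\land\forall t{>}0\,\big((\forall\, 0{\leq}s{\leq}t\ [x:=y(s)]R)\to Q\big)$\\
CGG & $\rae{\alpha}{\phi}\to[\alpha]\cl{\phi}$
\end{tabular}
\[
\frac{\phi\to\psi}{\cl{\phi}\to\cl{\psi}}\ \text{TopCl}
\qquad
\frac{\phi}{\rae{\alpha}{\phi}}\ \ax{\mathrm G}
\qquad
\frac{\cl{\phi}\to\cl{\psi}\qquad\rae{\alpha}{(\phi\to\psi)}}{\rae{\alpha}{\phi}\to\rae{\alpha}{\psi}}\ \ax{\mathrm K}
\]
\caption{The PdTL calculus of Cordwell and Platzer}
\label{fig:calculus}
\end{figure}

\begin{theorem}[Soundness \cite{CP}]\label{thm:main}
All axioms and rules in Fig.~\ref{fig:calculus} are sound.
\end{theorem}

The proof has three parts. Throughout, we read the modalities by \eqref{eq:box}.

\subsubsection{Soundness of the Rules and of CGG}

TopCl is monotonicity of closure. For \ax{\mathrm G}, if $\phi$ is valid then so is $\cl{\phi}$, and every piece is $\phi$-safe. For \ax{\mathrm K}, a piece that is both $\phi$-safe and $(\phi\to\psi)$-safe is $\psi$-safe: for duration $0$ by the first premise, and for positive duration because a union of two null sets is null. CGG follows from Corollary~\ref{cor:closure}, since the last state of a terminating trace lies on its last piece.

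\subsubsection{Soundness of the Discrete and Compositional Axioms}

From $\omega$, a test has only the piece $\hat\omega$, whether or not it succeeds. An assignment has exactly the pieces $\hat\omega$ and $\hat\nu$, where $\nu$ is its final state. This gives \ax{[?]} and \ax{[:=]}. The three identities for $\pi$ in Lemma~\ref{lem:pieces} give \ax{[\cup]}, \ax{[;]}, and the validity of
\begin{equation}\label{eq:star}
\rae{\alpha^*}{\phi}\leftrightarrow\cl{\phi}\land[\alpha^*]\rae{\alpha}{\phi}.
\end{equation}
The right side of \eqref{eq:star} implies that of \ax{\mathrm I} by weakening. Conversely, let $\omega$ satisfy the right side of \ax{\mathrm I}. By CGG it satisfies $\cl{\phi}\land[\alpha^*](\cl{\phi}\to[\alpha]\cl{\phi})$. Since $\rho(\alpha^*)=\bigcup_n\rho(\alpha)^n$, induction on $n$ gives $\omega\models[\alpha^*]\cl{\phi}$. This discharges the assumption $\cl{\phi}$ under the box and yields the right side of \eqref{eq:star}.

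\subsubsection{Differential Equations}

Fix $\omega$, and let $\gamma(k)$ be $\omega$ with $x$ set to the value of $y(k)$. An absolutely continuous function that satisfies the ODE almost everywhere satisfies its integral form, and so is a classical solution. As $f$ is polynomial, hence locally Lipschitz, every such solution from $\omega$ is a restriction of $\gamma$. Let
\[D=\{r>0:\gamma(k)\models R\text{ for all }k\in[0,r]\},\qquad C=T_\omega(Q).\]
The pieces of $x'=f(x)\,\&\,R$ from $\omega$ are then $\hat\omega$, whether or not $\omega\models R$, and the restrictions $\gamma|_{[0,r]}$ for $r\in D$. The piece $\hat\omega$ is $P$-safe iff $\omega\models\cl{P}$. By Lemma~\ref{lem:relax}, $C$ is closed and differs in finitely many points from $T_\omega(F)=\{k:\gamma(k)\models P\}$. With Lemma~\ref{lem:closed} we get, for $r\in D$,
\[
\gamma|_{[0,r]}\text{ is $P$-safe}
\iff C\text{ contains almost all of }[0,r]
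\iff [0,r]\subseteq C
\iff (0,r]\subseteq C.
\]
The union of the intervals $(0,r]$ for $r\in D$ is $D$. So all pieces are $P$-safe iff $\omega\models\cl{P}$ and $D\subseteq C$, which is \ax{['\&]}. When $R$ is $\true$, the union of the intervals $[0,r]$ for $r\in D$ is $[0,\infty)$, which gives \ax{[']}. This proves Theorem~\ref{thm:main}. \qed

\subsection{Derived Rules}

The four derived rules of \cite{CP} follow as they do there.
\begin{itemize}
\item \ax{\mathrm M}: If $\psi\to\phi$ is valid, so is $\rae{\alpha}{\psi}\to\rae{\alpha}{\phi}$. Indeed, TopCl and \ax{\mathrm G} supply the premises of \ax{\mathrm K}.
\item \ax{\mathrm{Ind}}: If $\cl{\phi}\to\rae{\alpha}{\phi}$ is valid, it holds after every run of $\alpha^*$. So $\cl{\phi}\to\rae{\alpha^*}{\phi}$ is valid by \ax{\mathrm I}.
\item \ax{\mathrm{loop}}: If $\cl{\psi}\to\rae{\alpha}{\psi}$ and $\psi\to\phi$ are valid, the two preceding rules give $\cl{\psi}\to\rae{\alpha^*}{\phi}$. So the sequent $\Gamma\vdash\cl{\psi},\Delta$ entails $\Gamma\vdash\rae{\alpha^*}{\phi},\Delta$.
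\item \ax{\mathrm{Comp}}: If $\psi\to\rae{\alpha}{\phi}$ and $\cl{\phi}\to\rae{\beta}{\phi}$ are valid, CGG gives $\psi\to[\alpha]\rae{\beta}{\phi}$. So $\psi\to\rae{\alpha;\beta}{\phi}$ is valid by \ax{[;]}.
\end{itemize}

\section{Proof of Motivating Example}

The train illustrates the two cases in Lemma~\ref{lem:relax}. Its specification in \cite{CP} is
\[a{=}0\land v{=}0\to\rae{(\mathit{ctrl};\mathit{plant})^*}{\,v{<}100},\]
where
\begin{align*}
\mathit{ctrl}&\equiv(?(v{<}100);a:=1)\cup(?(v{=}100);a:=-1),\\
\mathit{plant}&\equiv\{x'=v,\ v'=a\ \&\ 0{\leq}v{\leq}100\}.
\end{align*}
By \ax{\mathrm{Ind}} it suffices to check one iteration from $v\leq100$, and by \ax{[;]} we may check its two parts in turn. The pieces of $\mathit{ctrl}$ have duration $0$ and leave $v$ unchanged, so they are safe. Afterwards $v\leq100$ and $a\neq0$. For $\mathit{plant}$, the polynomial $v+at-100$ is therefore nonconstant in $t$, and $Q$ means $v+at\leq100$. This follows from the evolution domain at $s=t$, so \ax{['\&]} finishes the proof. A train cruising with $a=0$ and $v=100$ falls in the constant case instead. There $Q$ is false at all times, and the axiom rightly rejects it.

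\section{Conclusions and Future Work}

The soundness of PdTL comes down to the way programs generate pieces and to the fact that closed conditions admit no null exceptions. From \eqref{eq:box} onward, the proof needs only that the permitted sets of unsafe times include the finite sets, are closed under subsets and finite unions, and include no interval of positive length. The calculus therefore remains sound if tae safety is defined piece by piece with finite, countable, or nowhere dense sets of exceptions.

Likewise, the ODE argument uses nothing about $Q$ beyond Lemma~\ref{lem:relax}. A natural next step is to construct formulas with the same two properties for ODEs that have no polynomial solution.

\begin{thebibliography}{99}

\bibitem{BS}
Bernhard Beckert and Steffen Schlager.
\newblock A sequent calculus for first-order dynamic logic with trace modalities.
\newblock In {\em IJCAR}, volume 2083 of {\em LNCS}. Springer, 2001.

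\bibitem{CP}
Katherine Cordwell and Andr\'e Platzer.
\newblock Towards physical hybrid systems.
\newblock In {\em CADE-27}, LNCS. Springer, 2019.
\newblock Numbering refers to the long version, arXiv:1905.09520.

\bibitem{GS}
Khalil Ghorbal and Andrew Sogokon.
\newblock Characterizing positively invariant sets: Inductive and topological methods.
\newblock arXiv:2009.09797, 2020.

\bibitem{HKT}
David Harel, Dexter Kozen, and Jerzy Tiuryn.
\newblock {\em Dynamic Logic}.
\newblock MIT Press, 2000.

\bibitem{JP}
Jean-Baptiste Jeannin and Andr\'e Platzer.
\newblock {dTL$^2$}: Differential temporal dynamic logic with nested temporalities for hybrid systems.
\newblock In {\em IJCAR}, volume 8562 of {\em LNCS}, pages 292--306. Springer, 2014.

\bibitem{PP}
Promit Panja and Andr\'e Platzer.
\newblock Complete semialgebraic invariance axiomatization: Topological properties.
\newblock arXiv:2612.13161, 2026.

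\bibitem{dTL}
Andr\'e Platzer.
\newblock A temporal dynamic logic for verifying hybrid system invariants.
\newblock In {\em LFCS}, volume 4514 of {\em LNCS}. Springer, 2007.

\bibitem{Pratt}
Vaughan~R. Pratt.
\newblock Process logic.
\newblock In {\em POPL}. ACM, 1979.

\bibitem{Tarski}
Alfred Tarski.
\newblock {\em A Decision Method for Elementary Algebra and Geometry}.
\newblock University of California Press, 2nd edition, 1951.

\bibitem{Walter}
Wolfgang Walter.
\newblock {\em Ordinary Differential Equations}.
\newblock Springer, 1998.

\bibitem{White}
Lauren~M. White, Laura Titolo, J.~Tanner Slagel, and C\'esar Mu\~noz.
\newblock A temporal differential dynamic logic formal embedding.
\newblock In {\em CPP}. ACM, 2024.

\bibitem{DC}
Zhou Chaochen, C.~A.~R. Hoare, and Anders~P. Ravn.
\newblock A calculus of durations.
\newblock {\em Information Processing Letters}, 40(5):269--276, 1991.

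\end{thebibliography}

\end{document}
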